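# Consistency of HDBSCAN for the number of clusters: a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** HDBSCAN is a standard method for clustering data when the number of clusters is unknown. Cluster trees of the kind it builds have consistency guarantees, but the clusters it selects from its tree have had none. We determine when these clusters are consistent, for smooth multimodal densities on $\mathbb R^d$, $d\ge2$, with Gaussian-type tails. For a sample of size $n$ and a minimum cluster size $k=o(n)$, consistency holds if and only if $k/n^{4/(d+4)}\to\infty$. Below this threshold we identify three kinds of failure. As $k$ increases, HDBSCAN returns of order $n/k$ clusters, then one cluster holding almost all the data, then of order $n^2/k^{2+d/2}$ clusters. A pruning step restores consistency whenever $\log^2n\le k=o(n)$.

**Keywords:** Cluster tree; Density-based clustering; Excess of mass; Nearest neighbours; Percolation

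## 1 Introduction

**Motivation.** Density-based methods define clusters as connected regions of high density (Hartigan, 1981). One of the most widely used is HDBSCAN (Campello et al., 2013, 2015; McInnes and Healy, 2017), with applications from astronomy (Hunt and Reffert, 2023) to topic modelling (Grootendorst, 2022). In its default form it asks for a single integer $k$, and it returns both the clusters and their number. This article asks for which $k$ that output is correct in large samples.

**Three steps of HDBSCAN.** The algorithm first builds a tree from the distances to $k$-th nearest neighbours. It then discards groups of fewer than $k$ points, a form of runt pruning (Stuetzle, 2003). Finally, it selects disjoint branches of the tree by maximizing their total stability, or excess of mass. Users usually see only the result of the last step.

**Asymptotic properties of density-based clustering.** Existing theory concerns the tree, or other ways of simplifying it. Chaudhuri and Dasgupta (2010) prove that robust single linkage, a close variant of the first step, is consistent for the cluster tree with $k$ of order $\log n$. Eldridge et al. (2015) strengthen the notion of convergence. Such results allow spurious branches, which Kpotufe and von Luxburg (2011) and Chaudhuri et al. (2014) remove by pruning. Rolle and Scoccola (2024) show that robust single linkage is unstable, and propose a different pipeline with stability guarantees.

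For the selection step, the evidence is empirical. Malzer and Baum (2020) report an abundance of micro-clusters for small $k$. The documentation of the `hdbscan` library describes the opposite outcome, one large cluster with a few small ones, and attributes it to the data. To our knowledge, it has remained open whether the selected clusters are consistent for any choice of $k$.

Two other results are close in spirit. Mammen (1995) shows that univariate kernel estimators acquire spurious modes at bandwidths of order $n^{-1/5}$. Miller and Harrison (2014) prove that Pitman–Yor mixtures are inconsistent for the number of components, because a small extra cluster can be created at bounded cost. We also use a bounded-cost modification, but must then show that the extra cluster survives a global optimization.

**Contributions and outline.** Our results are summarized in Table 1.

- We prove that $k/n^{4/(d+4)}\to\infty$ is necessary and sufficient for consistency (Theorem 1).
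- We describe the output below this threshold (Propositions 1–3). Both reported failures occur for one and the same density, such as a well-separated mixture of two Gaussians.
- We show that pruning before the selection removes the threshold (Proposition 5).

*Table 1. Output of HDBSCAN. The ranges are indicative, and exact ones are in the statements.*

| Range of $k$ | Output | Consistent |
|---|---|---|
| $2$ to $n^{1/(d+1)}$ | of order $n/k$ clusters | ✗ |
| $n^{1/(d+1)}$ to $n^{2/(d+2)}$ | one cluster holds almost all points | ✗ |
| $n^{2/(d+2)}$ to $n^{4/(d+4)}$ | of order $n^2/k^{2+d/2}$ clusters | ✗ |
| $n^{4/(d+4)}\ll k\ll n$ | the population clusters | ✓ |

Section 2 defines the algorithm and its target. Sections 3 and 4 contain the inconsistency and consistency results, and the appendices contain the proofs.

## 2 HDBSCAN and its population target

### 2.1 The algorithm

Let $\mathcal X$ be an i.i.d. sample of size $n$ from a density $f$ on $\mathbb R^d$, $d\ge2$. Throughout, $k=k_n\ge2$ and $k=o(n)$. With $v_d$ the volume of the unit ball, set
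$$h=\Big(\frac{k}{nv_d}\Big)^{1/d},\qquad g=f^{1/d},\qquad r_\lambda=\frac h\lambda\quad(\lambda>0).$$
The graph $G_\lambda$ has as vertices the points $x\in\mathcal X$ whose closed ball $B(x,r_\lambda)$ contains at least $k$ sample points. Two vertices are adjacent if their distance is at most $r_\lambda$. A *block* of level $\lambda$ is a component of $G_\lambda$ with at least $k$ vertices.

As $\lambda$ increases, blocks shrink, vanish or split. A *branch* is a maximal family of blocks $(A_\lambda)_{a<\lambda\le b}$ such that, for $\lambda<\lambda'$, the only block of level $\lambda'$ inside $A_\lambda$ is $A_{\lambda'}$. Its *cluster* is $\bigcup_\lambda A_\lambda$, its *length* is $b-a$, and its *stability* is
$$S=\frac1n\int_a^b|A_\lambda|\,d\lambda .$$
The *root* is the branch with $a=0$. HDBSCAN selects non-root branches with disjoint clusters so as to maximize the total stability. We write $\hat K_n$ for the number of selected clusters.

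This is the definition of Campello et al. (2013), with the neighbour count and the minimum cluster size both equal to $k$. Their levels $1/r$ and their stabilities have been multiplied by constants, which does not affect the selection.

### 2.2 The population clusters

**Condition 1.** The density is $f=e^{-V}$ with $V\in C^3$. It has at least two modes, and all its critical points are nondegenerate. There are $c,C,R>0$ such that, for $|x|\ge R$,
$$\langle x,\nabla V(x)\rangle\ge c|x|^2,\qquad|\nabla V(x)|\le C|x|,\qquad\|\nabla^2V(x)\|\le C|x|^2 .$$

Every finite Gaussian mixture satisfies these three bounds. Condition 1 is assumed in all results.

Replacing blocks by the components of $\{g\ge\lambda\}$ gives finitely many population branches $(U_\lambda)_{a<\lambda\le b}$. Their stabilities are $S_0=\int_a^bP_f(U_\lambda)\,d\lambda$, where $P_f$ is the law with density $f$.

**Condition 2.** A unique family of disjoint non-root population clusters maximizes the total stability. We denote it by $U^{(1)},\dots,U^{(K_0)}$.

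This is automatic when $f$ has two modes, and then $K_0=2$.

### 2.3 Consistency

We say that $U^{(j)}$ is *recovered* if
$$\frac1n\min_{\hat C}\big|\hat C\,\triangle\,(\mathcal X\cap U^{(j)})\big|\to0\quad\text{in probability},$$
where the minimum is over selected clusters. HDBSCAN is *consistent* if $\mathbb P(\hat K_n=K_0)\to1$ and every $U^{(j)}$ is recovered. We abbreviate "with probability tending to one" to w.h.p.

## 3 Inconsistency results

The number of points in a ball of radius $h$ has relative noise of order $k^{-1/2}$. Across that ball the density changes by order $h$ in general, and by order $h^2$ near a critical point. The behaviour is therefore governed by
$$\rho=h\sqrt k\qquad\text{and}\qquad M_n=\frac{n^2}{k^{2+d/2}}\asymp(h^2\sqrt k)^{-d}.$$
Where noise dominates, it creates *islands*, which are isolated blocks of about $k$ points. Each island cuts the branch from which it detaches.

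### 3.1 Shattering and collapse

**Proposition 1 (Shattering).** If $2\le k\le n^{1/(d+1)}/\log^3n$, there is $c>0$ such that w.h.p. $cn/k\le\hat K_n\le n/k$.

In particular, for fixed $k$ the number of clusters grows linearly in $n$, however well separated the modes are.

**Proposition 2 (Collapse).** Let $\gamma>0$. If $n^{1/(d+1)+\gamma}\le k\le n^{2/(d+2)-\gamma}$, the largest selected cluster contains $(1-o_{\mathbb P}(1))n$ points.

In both regimes, islands cut the large branches into short pieces, and these pieces and the islands offer a total stability of about $k^{-1/2}$. The first islands detach in the tails, at levels of order $\rho$. Between two early detachments lies a non-root branch that contains almost all the data and has stability about $\rho$. This branch wins when $\rho\gg k^{-1/2}$, that is, when $k\gg n^{1/(d+1)}$.

### 3.2 Spurious clusters near critical points

When $\rho^2\gg\log n$, islands appear only near critical points. The next condition says that each critical point ends a branch. It holds for a bimodal mixture of two Gaussians with a common covariance.

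**Condition 3.** For every population branch and every $\lambda\in(a,b)$, the set $U_\lambda\cap\{g=\lambda\}$ contains no critical point.

**Proposition 3 (Spurious clusters).** Suppose that $k\ge n^{2/(d+2)}\log n$ and $M_n\to\infty$. Then $\hat K_n=O_{\mathbb P}(M_n)$, and there is $c>0$ such that w.h.p. $\hat K_n\ge cM_n$. Under Conditions 2 and 3, every $U^{(j)}$ is nevertheless recovered.

The last result covers the boundaries between regimes, and the threshold itself.

**Proposition 4.** Under Condition 2, HDBSCAN is not consistent if $\liminf k/n^{4/(d+4)}<\infty$.

The proofs are in Appendix B. The main difficulty is that many islands could be absorbed into one selected cluster. We exclude this by surrounding each island with points that percolate to a macroscopic block.

## 4 Consistency results

### 4.1 The sharp threshold

**Theorem 1.** Under Conditions 1 and 2, HDBSCAN with $k=o(n)$ is consistent if and only if $k/n^{4/(d+4)}\to\infty$.

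The order $n^{4/(d+4)}$ minimizes the mean squared error of the nearest-neighbour density estimator (Mack and Rosenblatt, 1979). Tuning $k$ for density estimation thus just fails to give consistent clustering.

### 4.2 Pruning before selection

Let $\tau_n=(h+\sqrt{\log n/k})^{1/2}$. In *pruned HDBSCAN*, a block of level $\lambda$ is also required to contain a vertex of $G_{\lambda+\tau_n}$. Everything else is unchanged. Pruning by persistence is a known device (Kpotufe and von Luxburg, 2011; Chazal et al., 2013), and we show that it also repairs the selection step.

**Proposition 5.** Under Condition 2, pruned HDBSCAN is consistent whenever $\log^2n\le k=o(n)$.

The proofs are in Appendix C.

## 5 Discussion

A consistent cluster tree does not imply consistent selected clusters. Removing small groups is not enough, because even a tiny island resets the stability of the branch that it leaves. The error is also not monotone in $k$: in the plane, the output changes character at $n^{1/3}$, $n^{1/2}$ and $n^{2/3}$.

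Theorem 1 covers every sequence $k=o(n)$, but Propositions 1–3 do not describe the output in the transition windows. The collapse regime uses the tail assumption. We have not treated $d=1$, where percolation is unavailable, or a minimum cluster size different from the neighbour count.

## Appendix A. Auxiliary results

### A.1 Notation and recalled results

Constants $c,C>0$ may change between lines, and $n$ is large. We write
$$N(B)=|\mathcal X\cap B|,\quad\mu=nP_f,\quad r=r_\lambda,\quad w=\sqrt{\log n/k},\quad\lambda[t]=\lambda(1+t/\sqrt k).$$
Thus $\mu(B(x,r))$ is $k$ times the average of $(g/\lambda)^d$ over $B(x,r)$.

By Condition 1, there are finitely many critical points, $V(x)\asymp|x|^2$ at infinity, and
$$|\nabla g|\le Cg\sqrt{\log(C/g)}.\tag{1}$$
The set $\{g\ge t\}$ is star-shaped when $t\le\min_{B(0,R)}g$. Integrating $\nabla V$ along segments gives a constant $c_0\in(0,1/2)$ with the following property. If $|x|\ge4R$, $0<s\le|x|$ and $|y-x|\le c_0|x|$, then
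$$f(y+v)\ge e^{c_0s|x|}f(y)\qquad\text{for all }v\in B\Big(-\frac{sx}{2|x|},\,c_0s\Big).\tag{2}$$

Three facts follow from the definition of the tree.

- **(T1)** Any two blocks are nested or disjoint, and every cluster is a block. Disjoint blocks lie on non-root branches with disjoint clusters.
- **(T2)** If a non-root branch exists, every block meets a selected cluster. Otherwise its branch could be added to the selection.
- **(T3)** If a selected cluster contains two or more pairwise disjoint blocks, its stability is at least the total stability of their branches. Otherwise they could replace it.

We also use five standard results.

- **(R1)** W.h.p., $|N(B)-\mu(B)|\le C(\sqrt{\mu(B)\log n}+\log n)$ for all balls and all intersections of balls with sublevel sets of $g$. This is the relative Vapnik–Chervonenkis inequality (see Chaudhuri and Dasgupta, 2010).
- **(R2)** If $\mu(W)\le m$ and $0<u\le\sqrt m$, then
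$$\mathbb P\Big(\sup_{B\text{ ball}}|N(B\cap W)-\mu(B\cap W)|>u\sqrt m\Big)\le Ce^{-cu^2}.$$
The same holds for a Poisson process with any intensity $\mu$. To see this, apply Bernstein's inequality to $N(W)$, condition on $N(W)$, and use van der Vaart and Wellner (1996, Theorem 2.14.9).
- **(R3)** An event of probability $p$ for the Poisson process of intensity $\mu$ has probability at most $e\sqrt n\,p$ for $\mathcal X$. The restrictions of the two processes to a set $W$ are within $P_f(W)$ in total variation.
- **(R4)** Let $\mathbb P,\mathbb P'$ be Poisson laws with intensities $\nu$ and $(1+\psi)\nu$, where $|\psi|\le1/q$ and $q\ge2$. Hölder's inequality gives $\mathbb P'(E)\le\mathbb P(E)^{1-1/q}\exp(Cq\int\psi^2d\nu)$.
- **(R5)** Consider 1-dependent site percolation on a cube of $L^d$ sites, $d\ge2$. If each site is open with probability at least $p_d$, for a suitable $p_d<1$, then with probability at least $1-Ce^{-cL}$ one connected open set contains more than $90\%$ of the sites. We call this set the *majority set*. The statement combines Deuschel and Pisztora (1996, Theorem 1.1) with Liggett et al. (1997).

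### A.2 Comparison with the level sets

Put $\lambda_{\max}=2\|g\|_\infty$ and $\omega=h\sqrt{\log(1/h)}$. For a large constant $C_0$, put
$$\Delta_\lambda=C_0(\lambda w+\omega),\qquad\Delta=2\Delta_{\lambda_{\max}}.$$
The following lemma adapts the argument of Chaudhuri and Dasgupta (2010).

**Lemma 1.** If $k\ge\log^2n$, then w.h.p. $G_{\lambda_{\max}}$ is empty and, for all $\lambda\in[2C_0\omega,\lambda_{\max}]$:

1. each component of $G_\lambda$ lies in one component of $\{g\ge\lambda-\Delta_\lambda\}$;
2. the sample points of each component of $\{g\ge\lambda+\Delta_\lambda\}$ lie in one component of $G_\lambda$.

In particular, both statements hold with $\Delta$ in place of $\Delta_\lambda$ when $\lambda\ge\Delta$.

*Proof.* Work on the event (R1). Balls of radius $r_{\lambda_{\max}}$ have $\mu$-mass at most $2^{-d}k$, so $G_{\lambda_{\max}}$ is empty. By (1), the function $\min(g,2\lambda)$ varies by at most $C\omega\le\Delta_\lambda/2$ over distance $2r$.

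If $B(x,r)$ meets $\{g<\lambda-\Delta_\lambda\}$, its mass is at most $k(1-C_0w/2)$, so $x$ is not a vertex. Hence all vertices and edges lie in $\{g\ge\lambda-\Delta_\lambda\}$.

Let $U$ be a component of $\{g\ge\lambda+\Delta_\lambda\}$. Balls of radius $r$ centred within $r$ of $U$ have mass at least $k(1+C_0w/2)$, so they contain at least $k$ points. Balls of radius $r/4$ centred in $U$ are nonempty. Chains of such balls connect the sample points of $U$. ∎

### A.3 Boxes and islands

In this subsection the data are a Poisson process of intensity $\mu$. The use of percolation for linkage methods goes back to Hartigan (1981) and Penrose (1995).

Fix $\lambda$ and tile $\mathbb R^d$ by *boxes* of side $100r$. The *hole* of a box is the open ball of radius $10r$ about its centre. Its *rim* consists of its points at distance at least $12r$ from the centre. A box is *admissible* if $g\ge\lambda[D]$ on its $2r$-neighbourhood, where $D\ge3\cdot10^d$ is a constant fixed below.

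Let $\nu$ be the multiple of Lebesgue measure that gives mass $\kappa=k(1+D/\sqrt k)^d$ to balls of radius $r$. Then $\sqrt\kappa\ge\sqrt k+D$, and so $\kappa-k\ge D\sqrt\kappa$. Call a set $W$ *full* if
$$N(B\cap W)\ge\nu(B\cap W)-\tfrac13\,10^{-d}D\sqrt\kappa\qquad\text{for every ball }B.$$
A ball covered by at most two disjoint full sets contains at least $k$ points if its radius is $r$. It is nonempty if its radius is $r/10$.

A box is *open* if its $2r$-neighbourhood, with its hole removed, is full. These events are 1-dependent and independent of the points in the holes. On an admissible box $\mu\ge\nu$, so by thinning and (R2) it is open with probability at least $1-Ce^{-cD^2}$. Fix $D$ so that this exceeds $p_d$.

Sample points within $r$ of the rim of an open box are vertices. A connected set of open boxes therefore determines one block $\Gamma$ of level $\lambda$, which comes within $r/10$ of every point of their rims.

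**Lemma 2.** Let $\delta\in(0,1]$ and $\lambda^-=\lambda/(1+\delta/\sqrt k)$. Suppose that $\lambda\le g\le\lambda[D']$ on a hole $H$ with centre $x$. There is an event $F(\delta)$, depending only on the points in $H$, on which:

1. there is a block $I\subset B(x,5r)$ of level $\lambda$, and $I$ contains a block whose branch has stability at least $c(\delta,D')\lambda\sqrt k/n$;
2. if the box is open, $I$ is connected in $G_{\lambda^-}$ to the sample points of the rim.

Its probability is at least $p(\delta,D')>0$, uniformly in $k\ge2$. If $k\ge k_0(\delta)$ and $1+D'\le c\sqrt k$, it is at least $c_\delta e^{-CD'^2}$.

*Proof.* Let $W'=\{7r\le|y-x|<10r\}$.

*Large $k$.* Let $\nu'$ have density $k(1+\varphi/\sqrt k)/(v_dr^d)$ on $H$. Here $\varphi=-d\delta/2$ on $\{3r\le|y-x|<7r\}$, and $\varphi=2dD$ elsewhere. Let $F(\delta)$ be the event that $|N-\nu'|\le\delta\sqrt k/10$ on all sets $B\cap H$ and $B\cap W'$, with $B$ a ball.

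Under intensity $\nu'$, after rescaling space, $(N-\nu')/\sqrt k$ converges to a centred Gaussian process with continuous paths indexed by these VC classes. Such a process is uniformly small with positive probability. So $F(\delta)$ has probability bounded below under $\nu'$. Since $|d\nu'/d\mu-1|\le C(1+D')/\sqrt k$, (R4) with $q=2$ gives the stated bound under $\mu$.

On $F(\delta)$, comparing counts with $\nu'$ gives the following.

- No point with $4r\le|y-x|\le6r$ is a vertex of $G_\lambda$.
- The sample points in $B(x,2r)$ number at least $k$ and are connected vertices of $G_{\lambda[1]}$.
- The sample points in $B(x,8.5r)$ are vertices of $G_{\lambda^-}$.
- All balls of radius $r/10$ in $H$ are nonempty, and $W'$ is full.

The first two facts give a block $I\subset B(x,5r)$ that contains a block of level $\lambda[1]$. If the box is open, fullness makes its sample points outside $B(x,8r)$ vertices, and makes small balls there nonempty. This gives statement 2.

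*Bounded $k$.* Let $s=(r+r_{\lambda^-})/2$ and let $\epsilon$ be small. Partition $\{s<|y-x|<10r\}$ into boundedly many regular pieces of diameter at most $\epsilon r$. Require exactly $\lceil\nu(H)\rceil$ points in each piece, exactly $k$ points in $B(x,\epsilon r)$, and no other point in $H$. This event has probability bounded below. The $k$ central points form a block at levels $\lambda$ and $\lambda[1]$, and they join the others at level $\lambda^-$. Since $W'$ is full, statement 2 follows as before.

*Stability.* In both cases $N(H)\le Ck$. The nested blocks from level $\lambda$ to level $\lambda[1]$ therefore pass through at most $C$ branches, because each change of branch leaves behind a disjoint block. One of these branches has length at least $\lambda/(C\sqrt k)$, and its blocks have at least $k$ points. ∎

We call $I$ an *island*. If its box belongs to the open set defining $\Gamma$, we say that $\Gamma$ *encloses* $I$. In that case:

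**(E)** Some selected cluster either lies in the box of $I$, or is a block of level at most $\lambda$ that contains $I\cup\Gamma$.

Indeed, by (T2) a selected cluster meets $I$. If it is not inside $I$, it is a block of some level $\lambda'\le\lambda$ containing $I$. If it leaves the box, one of its edges crosses the rim. An endpoint of that edge is within $r_{\lambda'}/2+r/10\le r_{\lambda'}$ of $\Gamma$, so the cluster contains $\Gamma$.

### A.4 Traps and unbroken branches

A *trap* is a vertex with no neighbour at which $g$ is larger. Every component contains a trap. *Cells* are the cubes of a grid of side $h$.

**Lemma 3.** Suppose that $\rho^2/\log n\to\infty$. There are $\lambda_1>0$ and a random set of *irregular* cells, of expected cardinality $O(M_n)$, such that w.h.p.:

1. $G_\lambda$ is connected for all $\lambda\le\lambda_1$;
2. for $\lambda>\lambda_1$, every trap lies in an irregular cell or within $r/2$ of a mode;
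3. every irregular cell is within $o(1)$ of a critical point.

*Proof.* Note that $h/w\to\infty$, and that $r\ge ch$ whenever $G_\lambda$ is nonempty. Choose a large constant $T$, and then a large $R_1$. We first show, on the event (R1), that no vertex $x$ with $|x|\ge R_1$ is a trap.

*Case $r|x|\le T$.* The density varies by a bounded factor on $B(x,r)$, and $\mu(B(x,r))\ge k(1-Cw)$. So the ball in (2) with $s=r$, translated by $x$, contains a sample point $x'$. By (2), $g(x')>g(x)$ and $\mu(B(x',r))\ge k(1+ch)(1-Cw)$. Hence $x'$ is a vertex.

*Case $r|x|>T$.* Let $x'$ maximize $g$ over $\mathcal X\cap B(x,r)$. The set $B(x,r)\cap\{g<\lambda/2\}$ has mass at most $2^{-d}k$, so $g(x')\ge\lambda/2$.

- If $|x'|\ge r/2$, then $|x'|\ge|x|/3$. By (2) at $x'$ with $s=r/2$, the ball $B(x',r)$ contains a ball of mass at least $(c_0/4)^de^{c_0T/6}k\ge2k$ on which $g>g(x')$.
- If $|x'|<r/2$, then $r\ge2R_1/3$. So $B(x',r)$ contains $B(0,R_1/3)$, and with it at least $k$ sample points at which $g>g(x)$.

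In both subcases $x'$ is a vertex and $x$ cannot be the maximizer. Thus all traps lie in $B(0,R_1)$. Statement 1 follows from Lemma 1 with $\lambda_1=\frac12\min_{B(0,R_1)}g$.

Now let $\lambda>\lambda_1$, so that $r\asymp h$. Let $x\in B(0,R_1)$ be a vertex at distance $s$ from the critical set, and not within $r/2$ of a mode. There is a ball $B'\subset B(x,r)$ of radius $cr$ on which
$$f\ge f(x)+cr(s+r).$$
If $s/r$ exceeds a large constant, this follows from $|\nabla f(x)|\ge cs$. Otherwise, rescale by $r$ around the critical point and use compactness: a nondegenerate quadratic form has no local maximum, except at the origin when it is negative definite.

The average of $f$ over $B(y,r)$ has gradient $\nabla f(y)+o(r)$ in $y$. Therefore
$$\mu(B(x',r))-\mu(B(x,r))\ge ckh(s+h)\qquad(x'\in B').$$
Let $Q$ be a cell meeting $B(0,R_1)$, at distance $s_Q$ from the critical set. Call it irregular if $|N(B)-\mu(B)|>c'kh(s_Q+h)$ for some ball $B$ in its $Ch$-neighbourhood, where $c'$ is small. If the cell of $x$ is regular, then $B'$ contains a vertex, and $x$ is not a trap.

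By (R2), $Q$ is irregular with probability at most $C\exp(-c\rho^2(s_Q+h)^2)$. These bounds sum to $O((h\rho)^{-d})=O(M_n)$. Their sum over $s_Q\ge C\sqrt{\log n}/\rho$ tends to zero. ∎

**Lemma 4.** Suppose that $\rho^2/\log n\to\infty$. Let $(U_\lambda)_{a<\lambda\le b}$ be a population branch and $J\subset(a,b)$ a compact interval. Assume either that $M_n\to0$, or that $U_\lambda\cap\{g=\lambda\}$ contains no critical point for $\lambda$ in a neighbourhood of $J$. Then w.h.p., for all $\lambda\in J$,
$$\text{exactly one block }A_\lambda\text{ of level }\lambda\text{ meets }U_{\lambda-\Delta},\quad\text{and}\quad\mathcal X\cap U_{\lambda+\Delta}\subset A_\lambda\subset U_{\lambda-\Delta}.\tag{3}$$
In particular, these blocks lie on one branch.

*Proof.* Lemma 1 gives $A_\lambda$. Any other such block lies in the shell $U_{\lambda-\Delta}\setminus U_{\lambda+\Delta}$ and contains a trap. These shells stay at a positive distance from the modes. Under the second assumption, they stay at a positive distance from all critical points. Under the first, there is w.h.p. no irregular cell. Either way, Lemma 3 excludes such a trap. ∎

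**Lemma 5.** Assume Condition 2 and $k\ge\log^2n$. Suppose that (3) holds w.h.p. for every population branch and every compact $J\subset(a,b)$. Suppose also that w.h.p. there is exactly one block at each level below some fixed $\lambda_1>0$. Then every $U^{(j)}$ is recovered. Moreover, w.h.p. the clusters recovering them together contain all sample points in a fixed neighbourhood of the modes.

*Proof.* Fix a small $\eta>0$. To each population branch $U$, attach the *main* branch $\hat U$ that carries $A_\lambda$ for $\lambda\in[a+\eta,b-\eta]$. This map preserves nesting and disjointness, and sends the root to the root.

If $U$ is a child of $U'$, it has a sibling. Hence $\hat U$ is a strict descendant of $\hat U'$, it starts after $a-\eta$, and $\hat U'$ ends before $a+\eta$. If $U$ has no child, $\hat U$ ends before $b+\eta$ by Lemma 1. By (3) and the law of large numbers, w.h.p.
$$|S(\hat U)-S_0(U)|\le C\eta .$$
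The cluster of $\hat U$ differs from $\mathcal X\cap U$ only in points with $|g-a|\le2\eta$.

By Lemma 1 and (3), a level at distance at least $\eta$ from all endpoints of population branches carries only main branches. Every other branch thus has length at most $2\eta$. A disjoint family of such branches has total stability at most $2\eta$.

The selected main branches therefore have population stability within $C\eta$ of the optimum. For small $\eta$, Condition 2 forces them to be $\hat U^{(1)},\dots,\hat U^{(K_0)}$. Each mode lies in some $U^{(j)}$, by maximality, which gives the last statement. Level sets of $g$ are null, so letting $\eta\to0$ gives recovery. ∎

### A.5 Islands near a critical point

Let $z$ be a critical point, and let $e$ be a unit eigenvector of $\nabla^2g(z)$ with a positive eigenvalue. Fix a small $s_0>0$, and then a small $\eta>0$. Let $U^\pm$ be the component of $\{g\ge g(z)+\eta\}$ containing $z\pm s_0e$.

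An island is *anchored* if its box is within $o(1)$ of $z$, its level is $g(z)+o(1)$, and it is enclosed by a block containing $\mathcal X\cap U^+$.

**Lemma 6.** Suppose that $\log^2n\le k=O(n^{4/(d+4)})$.

1. With probability bounded away from zero, there is an anchored island whose enclosing block also contains $\mathcal X\cap U^-$.
2. If $\rho\to\infty$ and $M_n\to\infty$, then w.h.p. there are at least $cM_n$ anchored islands in disjoint boxes.

*Proof.* Take $x=z$ for statement 1, and $x\in B(z+e/\rho,1/(2\rho))$ for statement 2. Put $\sigma=|x-z|$. Choose $s_n\to0$ with $s_n^2/(\Delta+\sigma^2)\to\infty$, uniformly in $x$. The construction takes place within $O(s_n)$ of $z$, so by (R3) we may use the Poisson process.

Take the level $\lambda_x=g(x)(1-D_1/\sqrt k)$, with $D_1$ chosen below, and fix a large odd $L$. For $0\le j\le s_n/(100r)$, let $Q_j$ be the cube of $L_j^d$ boxes centred at the box containing $x+100jre$, where $L_j=L+2\lfloor\sqrt j\rfloor$. Majority sets of consecutive cubes must intersect.

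A point $y$ within $2r$ of $Q_j$ can be written as $x+te+u$, with $t=100jr$ and $|u|\le CL_jr$. Taylor expansion at $z$ gives
$$g(x+te)-g(x)\ge ct(\sigma+t),\qquad|g(y)-g(x+te)|\le C|u|(\sigma+t+|u|).$$
For $j\ge j_0(L)$, it follows that $g(y)\ge g(x)+ct^2$. For $j<j_0(L)$,
$$|g(y)-g(x)|\le C_Lh(\sigma+h)\le C_L'/\sqrt k,$$
because $h/\rho=k^{-1/2}$ and $h^2\sqrt k=O(1)$. Thus, for a large constant $D_1$, all boxes are admissible, and $g\le\lambda_x[D']$ on $Q_0$ for a constant $D'$.

By (R5) and the choice of $L$, all the $Q_j$ have majority sets with probability at least $3/4$. Given this, a specified box of the majority set of $Q_0$ satisfies $F(1)$ with probability at least $p=p(1,D')$. The enclosing block then reaches the last cube. That cube is joined to $U^+$ inside $\{g\ge\lambda_x+\Delta\}$, so Lemma 1 shows that the island is anchored. For $x=z$, run the chain in both directions $\pm e$. This proves statement 1.

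For statement 2, take $m_n\asymp(h\rho)^{-d}\asymp M_n$ points $x$, spaced by a large multiple of $h$ so that their cubes $Q_0$ are disjoint. Let $j_n\to\infty$ slowly. Let $E_x$ be the event that $Q_0,\dots,Q_{j_n}$ have majority sets and that $F(1)$ occurs in a box of the first one.

Then $\mathbb P(E_x)\ge p/2$, and $E_x$ depends only on points within $Cj_nh$ of $x$. By Chebyshev's inequality, w.h.p. at least $pm_n/3$ of these events occur. For each $x$, a later cube fails with probability at most $Ce^{-c\sqrt{j_n}}$. By Markov's inequality, this affects only $o_{\mathbb P}(m_n)$ points. ∎

## Appendix B. Proofs of the results of Section 3

### Proof of Proposition 1

The upper bound holds because clusters are disjoint and have at least $k$ points. For the lower bound we use the Poisson process. We consider polynomially many events, each failing with probability $O(e^{-c\log^2n})$, so (R3) transfers the conclusion to $\mathcal X$.

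Fix $\lambda_0\le1$ with $10D\lambda_0<\min_{B(0,R)}g$, and a small $\delta>0$ to be chosen. Within $[\delta/\sqrt k,\lambda_0]$ we use two geometric grids of levels, starting at $\lambda_0$. The *fine* grid has ratio $1+\delta/\sqrt k$. The *coarse* grid has ratio $(1+3D/\sqrt k)/(1+2D/\sqrt k)$.

*Step 1: large blocks.* At each grid level, consider cubes of $L^d$ boxes, with $L=\lceil\log^2n\rceil$. Since $hk\le C\log^{-3}n$, their diameter is $\ell=O(k^{-1/2}/\log n)$. By (1), $\log g$ varies by $o(k^{-1/2})$ within distance $2\ell$ of a point where $g\ge\lambda$.

Every cube meeting the star-shaped set $\{g\ge\lambda[2D]\}$ therefore consists of admissible boxes, and has a majority set by (R5). Majority sets of cubes that differ by a shift of one box intersect. They thus all determine one block $\Gamma_\lambda$.

The corresponding rims cover more than half of the volume of $B(0,R)$. For two levels $\lambda<\lambda'$, they have a common point, and hence $\Gamma_{\lambda'}\subset\Gamma_\lambda$.

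*Step 2: islands.* Suppose that a cube meets the shell $\Sigma_\lambda=\{\lambda[2D]<g<\lambda[3D]\}$. Lemma 2 applies to its holes with $D'=4D$, independently given the outside. So at least $cL^d$ boxes of its majority set satisfy $F(1)$, with $c$ independent of $\delta$, and at least one satisfies $F(\delta)$.

Each of the bands $[\lambda_0/32,\lambda_0/16]$ and $[\lambda_0/2,\lambda_0]$ contains at least $c\sqrt k$ coarse levels. Their shells are disjoint, and each contains at least $ck^{-1/2}\ell^{-d}$ disjoint cubes. Each band therefore provides at least $ch^{-d}\asymp n/k$ islands satisfying $F(1)$. They lie in disjoint boxes, and each is enclosed by the block $\Gamma_\lambda$ of its level.

*Step 3: selection.* Suppose that a selected cluster $\hat C$ is a block of level at most $\lambda_0/16$ and contains $\Gamma_{\lambda_0}$. Let $(a,b]$ be the interval of its branch.

For consecutive fine levels $\lambda^-<\lambda$, the event $F(\delta)$ shows that $\Gamma_{\lambda^-}$ contains two blocks of level $\lambda$. Hence $(a,b]$ does not contain two consecutive fine levels, and
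$$S(\hat C)\le b-a\le4\delta/\sqrt k .$$
On the other hand, each island of the upper band is connected to $\Gamma_{\lambda_0}$ at level $\lambda_0/4$, so it lies in $\hat C$. By Lemma 2 and (T3),
$$S(\hat C)\ge c\,\frac nk\cdot\frac{\sqrt k}{n}=\frac c{\sqrt k},$$
with $c$ independent of $\delta$. For small $\delta$ this is a contradiction.

By (E), the box of every island in the lower band therefore contains a selected cluster. ∎

### Proof of Proposition 2

Here $n^{-C}\le\rho\le n^{-c}$, $w/\rho\le n^{-c}$, $h\sqrt{\log n}=\rho w$ and $\Delta\asymp w$. Put $\varepsilon(x)=h/g(x)$ and $\lambda_*=\rho\log^3n$. We show that w.h.p. a selected cluster contains $\mathcal X\cap\{g\ge\lambda_*\}$. This suffices because $\lambda_*\to0$.

*Step 1: otherwise the total stability is $O(w)$.* If $g(y)\ge\lambda_*$, then by (1), $\log g$ varies by $o(k^{-1/2})$ on $B_y=B(y,\varepsilon(y)\log^2n)$. The concentric ball of half the radius contains $c\log^{2d}n$ disjoint holes to which Lemma 2 applies with $D'=3$. A union bound over a net, with (R3), shows that w.h.p. every such $B_y$ contains a block.

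Consider a branch $(A_\lambda)_{a<\lambda\le b}$ with $b-a>6\Delta$, and let $x\in A_b$. By Lemma 1, $g>a+5\Delta$ on $A_b$. Also, $A_{a+\Delta}$ contains all sample points of the component $U$ of $\{g\ge a+2\Delta\}$ that contains $x$.

Suppose that $a+2\Delta\ge\lambda_*$, and choose $y\in U$ with $g(y)=a+3\Delta$. Then $B_y\subset U\cap\{g<a+4\Delta\}$. The block in $B_y$ lies in the cluster of our branch and is disjoint from $A_b$, which contradicts (T1). Hence $a+2\Delta<\lambda_*$, and the cluster contains $\mathcal X\cap\{g\ge\lambda_*\}$.

If no selected cluster contains this set, the total selected stability is thus at most $6\Delta$. It remains to find a non-root branch of stability at least $\rho/\log^Cn$.

*Step 2: small components in the tails.* Fix a large $T$, and let $\mathcal R=\{\rho/(4T)\le g\le4T\rho\}$. We work in $\{g\le6T\rho\}$, a set of vanishing probability, so we may use the Poisson process there.

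Near $\mathcal R$ we have $|x|\asymp\sqrt{\log n}$. Both $|\nabla\log g|$ and the radial rate of decrease of $\log g$ have this order, and $\|\nabla^2V\|\le C\log n$. These constants do not depend on $T$. Also $\varepsilon(x)=k^{-1/2}\rho/g(x)$.

Take a net of $\{\rho/(5T)\le g\le5T\rho\}$ with mesh $k^{-1/2}/(5T)$ and $O(k^{d/2}\log^{d/2}n)$ points. Call a net point $x$ *rough* if
$$|N(B)-\mu(B)|>c'k\,\varepsilon(x)\sqrt{\log n}\qquad\text{for some ball }B\subset B(x,10\varepsilon(x)).$$
By (R2), this has probability at most $Cn^{-c(\rho/g(x))^2}$. Suppose that $x$ is not rough and that $\lambda\in[g(x)/3,3g(x)]$. For small $c'$, inequality (2) shows that every vertex of $G_\lambda$ within $\varepsilon(x)$ of $x$ has a neighbour at which $g$ is larger by $ch\sqrt{\log n}$.

For $\lambda\in[\rho/(2T),2T\rho]$, let $\Gamma_\lambda$ be the block containing $\mathcal X\cap\{g\ge\lambda+\Delta_\lambda\}$. Any other component lies in $\{|g-\lambda|\le\Delta_\lambda\}$, and $\Delta_\lambda\le C_Th\sqrt{\log n}$. So each of its vertices reaches the vicinity of a rough point in at most $C_T$ steps.

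If its diameter exceeded $Lk^{-1/2}$, some ball of radius $2Lk^{-1/2}$ would contain $c_TL$ rough points determined by disjoint regions. For a large constant $L$, a union bound excludes this. Thus w.h.p. all these components have diameter at most $Lk^{-1/2}$.

*Step 3: the probability of a small block.* Let $L'=10T(L+1)$. For $x\in\mathcal R$, let $E(x)$ be the event that $B(x,L'\varepsilon(x))$ contains a block of some level in $[g(x)/2,2g(x)]$. It depends only on the points in $B(x,(L'+4)\varepsilon(x))$. Write $\pi(x)$ for its probability, and put
$$\theta=k^{-d/2}\log^{3d+1}n,\qquad\tau=\log^{-2}n .$$

If $g(x)\le\rho/T$, a trap of such a block forces a nearby rough point, so $\pi(x)\le C_Tn^{-cT^2}$. If $g(x)=T\rho$, Lemma 2 with $D'=C\sqrt{\log n}/T$ gives $\pi(x)\ge cn^{-C/T^2}$. For large $T$, therefore,
$$t:=\inf\{g(x):x\in\mathcal R,\ \pi(x)\ge\theta\}\in[\rho/T,T\rho].$$

We next compare nearby points. In the coordinates $y\mapsto x+\varepsilon(x)y$, the event $E(x)$ does not depend on $x$. The intensity becomes
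$$\frac k{v_d}\exp\big\{-\varepsilon(x)\langle\nabla V(x),y\rangle+O(k^{-1}\log n)\big\}.$$
The map $x\mapsto\varepsilon(x)\nabla V(x)$ has derivative $O(k^{-1/2}\log n)$. For $|x-x'|\le\tau$, the two intensities thus have ratio $1+O(k^{-1/2}/\log n)$. Applying (R4) with $q=\log n$ gives
$$\pi(x')\le C\max\{\pi(x),n^{-2}\}.\tag{4}$$
Note that $\theta\gg n^{-2}$.

*Step 4: a long non-root branch.* Choose $x^*$ with $\pi(x^*)\ge\theta$ and $g(x^*)\le t(1+\tau/2)$. On $B(x^*,\log^{-3}n)$ we have $g\le t(1+\tau)$ and, by (4), $\pi\ge c\theta$. This ball contains $ck^{d/2}\log^{-3d}n$ disjoint regions, each determining an event $E(x)$. So w.h.p. it contains a block.

By Lemma 1, that block is disjoint from $\Gamma_\lambda$ for every $\lambda$ in $J=[t(1+2\tau),t(1+3\tau)]$. By (T1), none of these $\Gamma_\lambda$ lies on the root.

If $t\le g(x)\le t(1+4\tau)$, moving radially outwards by $\tau$ reaches a point where $g<t$. By (4), $\pi(x)\le C\theta$ throughout $\mathcal R\cap\{g\le t(1+4\tau)\}$. By Markov's inequality, w.h.p. $E(x)$ occurs at no more than $\log^{4d+1}n$ net points of this set.

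Each change of branch along $(\Gamma_\lambda)_{\lambda\in J}$ leaves behind another block, and these blocks are disjoint. By Step 2, each of them witnesses $E(x)$ at one of those net points. A given net point accounts for $O(1)$ of them, since its ball contains $O(k)$ sample points.

So there are $O(\log^{4d+1}n)$ changes of branch. Some non-root branch then carries $\Gamma_\lambda$ over an interval of length at least $c\rho\log^{-4d-3}n$. As $|\Gamma_\lambda|\ge n/2$, its stability is much larger than $w$. ∎

### Proof of Proposition 3

The hypothesis gives $\rho^2/\log n\to\infty$. Recovery follows from Lemmas 3, 4 and 5.

*Upper bound.* Each selected cluster is a block of level above $\lambda_1$. Choose a trap in each. Two disjoint blocks of levels $\lambda\le\lambda'$ are more than $r_\lambda\ge ch$ apart. Hence each cell, and the $Ch$-neighbourhood of each mode, contains $O(1)$ chosen traps. Lemma 3 gives $\hat K_n=O_{\mathbb P}(1+M_n)$.

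*Lower bound.* Let $z$ be a critical point at which $g$ is smallest. The population root ends at a critical value below all modal values, so $z$ is not a mode. Lemma 6 therefore provides $cM_n$ anchored islands in disjoint boxes.

Apply Lemma 4 to an interval of regular values just below the value of a mode in $U^+$. It shows that w.h.p. $\mathcal X\cap U^+$ contains a block whose branch has stability at least some constant $c_1>0$. By Lemmas 3 and 4, w.h.p. every non-root branch starts after $g(z)-c_1/4$.

Suppose that a selected cluster contains an anchored island and its enclosing block. Its branch ends before their common level $g(z)+o(1)$, so its stability is at most $c_1/2$. But (T3) shows that its stability is at least $c_1$. By (E), each of the $cM_n$ boxes must therefore contain a selected cluster. ∎

### Proof of Proposition 4

Pass to a subsequence along which $k=O(n^{4/(d+4)})$. If $k\le\log^2n$ infinitely often, Proposition 1 applies. We may therefore assume that $k\ge\log^2n$.

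Let $a_0$ be the level at which the population root ends. The connected set $\{g\ge a_0\}$ is the union of the closures of the components of $\{g>a_0\}$. Two of these closures must meet, at some point $z$. By the Morse lemma, $z$ is a critical point whose Hessian has exactly one positive eigenvalue, and the sets $U^+$ and $U^-$ lie in different components of $\{g>a_0\}$.

By Lemma 6 and (E), with probability bounded away from zero, some selected cluster either has $o(n)$ points or contains $\mathcal X\cap(U^+\cup U^-)$.

Under consistency, w.h.p. every selected cluster differs in $o(n)$ points from some $\mathcal X\cap U^{(j)}$. Each $U^{(j)}$ has positive probability and lies in a single component of $\{g>a_0\}$. Both alternatives are therefore impossible. ∎

## Appendix C. Proofs of the results of Section 4

### Proof of Theorem 1

Necessity is Proposition 4. Suppose that $k/n^{4/(d+4)}\to\infty$. Then $M_n\to0$ and $\rho^2/\log n\to\infty$, so Lemmas 3, 4 and 5 show that every $U^{(j)}$ is recovered.

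W.h.p. there is no irregular cell. By Lemma 3, any further selected cluster would contain a trap within $o(1)$ of a mode. By Lemma 5, that point already belongs to one of the $K_0$ recovering clusters. Hence w.h.p. $\hat K_n=K_0$. ∎

### Proof of Proposition 5

We have $\tau_n\to0$ and $\tau_n/\Delta\to\infty$. Lemma 1 concerns the graphs $G_\lambda$ and is unaffected by pruning. It shows that every pruned block of level $\lambda$ contains a point $x$ with $g(x)\ge\lambda+2\Delta$.

A pruned block meeting $U_{\lambda-\Delta}$ therefore meets $U_{\lambda+\Delta}$. Conversely, the component containing $\mathcal X\cap U_{\lambda+\Delta}$ contains $\mathcal X\cap U_{\lambda+\tau_n+\Delta}$, so it is a pruned block. This gives (3).

For $\lambda$ below a small fixed $\lambda_1$, the set $\{g\ge\max(\lambda,\Delta)+\Delta\}$ is connected and contains all such points $x$. So there is exactly one pruned block at these levels. The proof of Lemma 5 now applies unchanged, and every $U^{(j)}$ is recovered.

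Any further selected cluster is a pruned block of some level $\lambda>\lambda_1$. It contains all sample points of the component of $\{g\ge\lambda+\Delta\}$ that contains its point $x$. This component contains a mode $z$ with $g(z)\ge\lambda+2\Delta$. By the oscillation bound in the proof of Lemma 1, it also contains $B(z,r_\lambda)$.

That ball contains sample points, by (R1), and by Lemma 5 they belong to a recovering cluster. This contradicts disjointness. Hence w.h.p. $\hat K_n=K_0$. ∎
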